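\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[H\"older regularity for nonlocal doubly nonlinear equations]
{A short proof of H\"older regularity for nonlocal doubly nonlinear
parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that locally bounded, sign-changing weak solutions of
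equations modelled on
\[
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^n}
\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y=0
\]
are locally H\"older continuous under a parabolic tail condition. For $p>2$
and $0<q<p-1$ this is a theorem of Q.~Li. The proof consists of one energy
estimate and one De Giorgi iteration, in which the solution is truncated by a
rising cone. It applies without change to all $p>1$ and $q>0$.
\end{abstract}
\maketitle

\section{Introduction}

The H\"older theory of the doubly nonlinear equation
\begin{equation}\label{local}
\partial_t(|u|^{q-1}u)-\operatorname{div}(|Du|^{p-2}Du)=0
\end{equation}
has been developed one range of exponents at a time. Sign-changing solutions
were treated in \cite{BDL} for $q=p-1$, in \cite{BDLS} for the doubly
degenerate range $p>2$, $q<p-1$, and in \cite{LS} for the doubly singular
range $p<2$, $q>p-1$. The remaining, mixed, ranges are studied in \cite{Sk}.

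The subject of this paper is the nonlocal counterpart of \eqref{local},
\begin{equation}\label{model}
\partial_t(|u|^{q-1}u)+\mathrm{P.V.}\int_{\R^n}
\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\dd y=0,
\end{equation}
with $0<s<1$. H\"older estimates for the stationary equation are due to
Di Castro, Kuusi and Palatucci \cite{CKP}. For $q=1$ we refer to
\cite{APT,BK,Liao1,Liao2}, for $p=2$ to Kim, Lee and Prasad \cite{KLP}, and
for $q=p-1$ to Adimurthi \cite{A}. Li \cite{Li} proved H\"older continuity in
the doubly degenerate range, assuming that the tail belongs to $L^m$ in time
for some $m>p-1$. Parts of the mixed ranges were then covered by Adimurthi and
Modasiya \cite{AM} and by Savchenko, Skrypnik and Yevgenieva \cite{SSY}. The
last paper also gives a modulus of continuity when $m=p-1$, a case we do not
consider, and observes that its tools apply in the doubly degenerate range.

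The proof in \cite{Li} separates the cases in which $u$ is near zero and away
from zero, and divides each into two alternatives. It needs two Caccioppoli
inequalities, five De Giorgi-type lemmas, and lemmas that propagate and shrink
the measure of level sets. The proof in \cite{SSY} keeps the first of these
distinctions and relies on expansion of positivity and integral Harnack
inequalities. Here we prove Li's theorem with one Caccioppoli inequality, one
De Giorgi iteration and no case distinction. Apart from elementary analysis,
we use only the fractional Sobolev embedding. The argument works for all $p>1$
and $q>0$; to our knowledge, the result is new in this generality.

The idea is as follows. After scaling, the solution $v$ takes values in
$[0,1]$ and solves $\partial_tb(v)+\tau\mathcal Lv=0$, where $b$ is
increasing, $b(0)=0$, and $\tau>0$ is a parameter at our disposal. Let $a(t)$
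be the proportion of the unit ball on which $v(\cdot,t)\geq\frac12$. Since the
operator is nonlocal, this set acts as a source of strength $\tau a(t)$
wherever $v$ is small. We place a cone of slope $2\epsilon$ below $v$ and raise
it with speed $\epsilon a(t)$. The motion costs about $b(\epsilon)a(t)$, and
the slope costs about $\tau\epsilon^{p-1}$. The cone therefore stays
essentially below $v$ if
\[
\tau\epsilon^{p-1}\ll b(\epsilon)\ll\tau ,
\]
and this can be arranged for any $p>1$ and $q>0$. The mechanism is purely
nonlocal, and the constants are not stable as $s\uparrow1$.

Several ingredients come from earlier work. A barrier whose height is driven
by the measure of a level set was used by Silvestre \cite[Lemma 5.1]{Si} for
viscosity solutions; that lemma is the model for our Lemma \ref{degiorgi}.
Truncation by Lipschitz functions in place of cutoff functions, and the use of
the interaction between the two sides of a level, go back to Caffarelli, Chan
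and Vasseur \cite{CCV}; see also \cite{Co}. Time-dependent levels serve to
absorb the tail in \cite{KW,Liao2,SSY}. We treat the time derivative by the
convexity argument of Alt and Luckhaus \cite{AL}, use intrinsic cylinders in
the sense of DiBenedetto \cite{Di}, and carry the tail along in the induction
in the spirit of \cite{KMS}. Among recent related results, Prasad \cite{Pr}
uses comparison and barriers in a variational setting to prove a Harnack
inequality for $q=1$ and $p>2$, and Harnack inequalities for \eqref{model} are
obtained in \cite{CDS,SSY2}.

Section 2 contains the notation, the main theorem and two elementary lemmas.
The Caccioppoli inequality is proved in Section 3. In Section 4 we derive the
decay of the oscillation and prove the theorem.

\section{Statement of the main result}

Let $\Omega\subset\R^n$ be a bounded domain and $\Omega_T=\Omega\times(0,T)$.
For $z_0=(x_0,t_0)$ we write $Q_{r,S}(z_0)=B_r(x_0)\times(t_0-S,t_0)$ and
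$Q_r(z_0)=Q_{r,r^{sp}}(z_0)$, and we drop the centre when it is the origin.
The Gagliardo seminorm on the unit ball is denoted by
\[
[f]=\left(\iint_{B_1\times B_1}\frac{|f(x)-f(y)|^p}{|x-y|^{n+sp}}
\dd x\dd y\right)^{\frac1p},
\]
and $W^{s,p}_0(U)$ consists of the functions in $W^{s,p}(\R^n)$ that vanish
outside $U$. We write $L^{p-1}_{sp}(\R^n)$ for the space $L^{p-1}$ with weight
$(1+|y|)^{-n-sp}$. For a fixed $m>p-1$, the parabolic tail is
\[
\Tail_m(f;Q_{r,S}(z_0))=\left(\fint_{t_0-S}^{t_0}\left(r^{sp}
\int_{\R^n\setminus B_r(x_0)}\frac{|f(y,t)|^{p-1}}{|y-x_0|^{n+sp}}\dd y
\right)^{\frac m{p-1}}\dd t\right)^{\frac1m}.
\]

Put $\phi(r)=|r|^{q-1}r$ and $J(r)=|r|^{p-2}r$. We consider the equation
\begin{equation}\label{eq}
\partial_t\phi(u)+\mathrm{P.V.}\int_{\R^n}J(u(x,t)-u(y,t))K(x,y,t)\dd y=0
\qquad\text{in }\Omega_T,
\end{equation}
where $K$ is measurable and, for some $\Lambda\geq1$ and $s\in(0,1)$,
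\begin{equation}\label{kernel}
\frac{\Lambda^{-1}}{|x-y|^{n+sp}}\leq K(x,y,t)=K(y,x,t)
\leq\frac{\Lambda}{|x-y|^{n+sp}}\qquad\text{a.e.}
\end{equation}
For a function $\varphi$ on $\R^n$ we set
\[
\mathcal E_t(u,\varphi)=\iint_{\R^n\times\R^n}J(u(x,t)-u(y,t))
(\varphi(x)-\varphi(y))K(x,y,t)\dd x\dd y .
\]

\begin{definition}\label{def}
A measurable function $u$ on $\R^n\times(0,T)$ is a weak solution to
\eqref{eq}--\eqref{kernel} if
\[
u\in C_{\loc}(0,T;L^{q+1}_{\loc}(\Omega))\cap
L^p_{\loc}(0,T;W^{s,p}_{\loc}(\Omega))\cap
L^m_{\loc}(0,T;L^{p-1}_{sp}(\R^n))
\]
and
\[
\int_U\phi(u)\varphi\dd x\bigg|_{t_1}^{t_2}
-\int_{t_1}^{t_2}\!\!\int_U\phi(u)\partial_t\varphi\dd x\dd t
+\int_{t_1}^{t_2}\mathcal E_t(u,\varphi(\cdot,t))\dd t=0
\]
whenever $U\Subset\Omega$ is open, $[t_1,t_2]\subset(0,T)$ and
$\varphi\in W^{1,q+1}_{\loc}(0,T;L^{q+1}(U))\cap
L^p_{\loc}(0,T;W^{s,p}_0(U))$.
\end{definition}

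We call $\{n,m,p,q,s,\Lambda\}$ the data. The letter $\gamma$ denotes positive
constants that depend on the data alone and may change from line to line.

\begin{theorem}\label{main}
Let $p>1$ and $q>0$, and let $u$ be a locally bounded weak solution to
\eqref{eq}--\eqref{kernel}. Then $u$ is locally H\"older continuous in
$\Omega_T$. More precisely, let $Q_R(\mathfrak z_0)\subset\Omega_T$ be a
cylinder for which $\|u\|_\infty:=\|u\|_{L^\infty(Q_R(\mathfrak z_0))}$ and
$\Tail_m(u;Q_R(\mathfrak z_0))$ are finite. Then
\begin{equation}\label{osc}
\essosc_{Q_{r,cr^{sp}}(z_0)}u\leq\gamma_0\left(\frac rR\right)^\alpha
\qquad\text{for all }z_0\in Q_{\frac14R}(\mathfrak z_0)
\text{ and }0<r<\delta R .
\end{equation}
The exponent $\alpha\in(0,1)$ depends only on the data. The constants
$\delta,c\in(0,1)$ and $\gamma_0>1$ depend only on the data, $\|u\|_\infty$
and $\Tail_m(u;Q_R(\mathfrak z_0))$.
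\end{theorem}

The two quantities are automatically finite if
$Q_R(\mathfrak z_0)\Subset\Omega_T$. The case $p>2$, $0<q<p-1$ is
\cite[Theorem 2.2]{Li}.

From now on, an interval $I$ is compact and has length $|I|>0$, and
$\kappa=\min\{q,1/q\}$. The first lemma contains all that we need to know
about the shape of $\phi$. It does not see the position of the intervals
relative to zero.

\begin{lemma}\label{intervals}
If $I'\subset I$ are intervals and $h=|I'|/|I|$, then
\[
\gamma^{-1}h^{1/\kappa}\leq\frac{|\phi(I')|}{|\phi(I)|}\leq\gamma h^{\kappa}.
\]
\end{lemma}

\begin{proof}
Let $\|I\|=\max_{r\in I}|r|$. The quotient $|\phi(I)|/(|I|\,\|I\|^{q-1})$ is
invariant under dilation and reflection of $I$. For $I=[r,1]$ with
$-1\leq r<1$ it equals $(1-\phi(r))/(1-r)$, which extends to a positive
continuous function on $[-1,1]$. Hence $|\phi(I')|/|\phi(I)|$ is comparable to
$h(\|I'\|/\|I\|)^{q-1}$. Since $|I'|\leq2\|I'\|$, we have
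$\|I'\|\leq\|I\|\leq\|I'\|+|I|\leq3\|I'\|/h$. Thus $|\phi(I')|/|\phi(I)|$ lies
between $\gamma^{-1}h^{\max\{q,1\}}$ and $\gamma h^{\min\{q,1\}}$, which
implies the claim.
\end{proof}

\begin{lemma}\label{sobolev}
If $f\in W^{s,p}_0(B_{1/2})$ and $d>0$, then
$d^p|\{f>d\}|^{1-s/n}\leq\gamma[f]^p$.
\end{lemma}

\begin{proof}
For $s'\in(0,1)$ with $s'p<n$, the space $W^{s',p}(B_1)$ embeds continuously
in $L^{np/(n-s'p)}(B_1)$; see \cite[Theorem 6.7]{DPV}. Take $s'=s/p$. The
$W^{s',p}(B_1)$-seminorm of $f$ is at most $\gamma[f]$ because $s'<s$.
Restricting the integral in $[f]$ to $y\in B_1\setminus B_{1/2}$ shows that
$\|f\|_{L^p(B_1)}\leq\gamma[f]$ as well. Therefore
$\|f\|_{L^{np/(n-s)}(B_1)}\leq\gamma[f]$, and Chebyshev's inequality finishes
the proof.
\end{proof}

\section{Caccioppoli inequality}

Let $u$ be as in Theorem \ref{main} and fix $z_0=(x_0,t_0)\in\Omega_T$. Let
$\tau\in(0,1)$ be a parameter, to be chosen in Lemma \ref{degiorgi}; the
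constants $\gamma$ do not depend on it. To a radius $\rho$ and an interval $I$
we attach the intrinsic cylinder
\[
Q(\rho,I)=Q_{\rho,\theta(I)\rho^{sp}}(z_0),\qquad
\theta(I)=\tau\frac{|\phi(I)|}{|I|^{p-1}} .
\]
We call the pair $(\rho,I)$ \emph{admissible} if $Q(\rho,I)\Subset\Omega_T$
and
\begin{equation}\label{admissible}
u\in I\ \text{ a.e. in }Q(\rho,I),\qquad
\Tail_m(\dist(u,I);Q(\rho,I))\leq\tau|I| .
\end{equation}

Let $(\rho,I)$ be admissible. Denote the endpoints of $I$, in either order, by
$\mu$ and $\mu+\omega$, so that $\omega=\pm|I|$, and set
\[
v(x,t)=\frac{u(x_0+\rho x,t_0+\theta(I)\rho^{sp}t)-\mu}{\omega},\qquad
b(r)=\frac{\phi(\mu+\omega r)-\phi(\mu)}{\phi(\mu+\omega)-\phi(\mu)} .
\]
The function $b$ is continuous and increasing, with $b(0)=0$ and $b(1)=1$. By
Lemma \ref{intervals}, for $0\leq r_1<r_2\leq\epsilon\leq1$,
\begin{equation}\label{b}
\gamma^{-1}\Big(\frac{r_2-r_1}\epsilon\Big)^{1/\kappa}
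\leq\frac{b(r_2)-b(r_1)}{b(\epsilon)}
\leq\gamma\Big(\frac{r_2-r_1}\epsilon\Big)^{\kappa}.
\end{equation}
We abbreviate $v(t)=v(\cdot,t)$. By \eqref{admissible} and continuity in time,
$0\leq v(t)\leq1$ a.e.\ in $B_1$ for every $t\in[-1,0]$, and both $v$ and
$b(v)$ belong to $C([-1,0];L^1(B_1))$. The tail bound in \eqref{admissible}
gives
\begin{equation}\label{F}
\|F\|_{L^{m/(p-1)}(-1,0)}\leq\tau^{p-1},\qquad\text{where}\quad
F(t)=\int_{\R^n\setminus B_1}\frac{\max\{-v(y,t),0\}^{p-1}}{|y|^{n+sp}}\dd y .
\end{equation}
Finally, Definition \ref{def} with time-independent test functions yields
\begin{equation}\label{weak}
\int_{B_1}\big(b(v(t_2))-b(v(t_1))\big)\varphi\dd x
+\tau\int_{t_1}^{t_2}\mathcal E_t(v,\varphi)\dd t=0
\end{equation}
for $-1\leq t_1<t_2\leq0$ and bounded $\varphi\in W^{s,p}_0(B_{1/2})$. Here
$\mathcal E_t$ is formed with the kernel
$\rho^{n+sp}K(x_0+\rho x,x_0+\rho y,t_0+\theta(I)\rho^{sp}t)$, which again
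satisfies \eqref{kernel}.

For $0<\epsilon\leq\frac14$ and $\lambda\geq0$ we define the rising cone
\[
\ell_\lambda(x,t)=\epsilon\left(\int_{-1}^ta(t')\dd t'-2|x|-\lambda\right),
\qquad a(t)=\frac{|B_1\cap\{v(t)\geq\frac12\}|}{|B_1|} .
\]
Let $w_\lambda=(\ell_\lambda-v)_+$ for $x\in B_1$ and $w_\lambda=0$ for
$x\notin B_1$, and put $E_\lambda(t)=\{w_\lambda(t)>0\}$. Since $0\leq a\leq1$
and $v\geq0$ in $B_1$, we have
\begin{equation}\label{w}
0\leq w_\lambda\leq\epsilon,\qquad E_\lambda(t)\subset B_{1/2},\qquad
w_\lambda(-1)=0 .
\end{equation}
In particular $w_\lambda\in L^p(-1,0;W^{s,p}_0(B_{1/2}))$, so no cutoff
function is needed in space or in time.

\begin{lemma}\label{cac}
With $D=b(\epsilon)$, we have
\begin{equation}\label{energy}
\begin{split}
\esssup_{-1<t<0}\int_{B_1}\Big(\frac{w_\lambda}\epsilon\Big)^{1+1/\kappa}\dd x
&+\frac{\tau\epsilon^{p-1}}D\int_{-1}^0
\Big[\frac{w_\lambda(t)}\epsilon\Big]^p\dd t\\
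&\leq\gamma\int_{-1}^0\left\{\Big(\frac D\tau\Big)^\kappa
+\frac\tau D\big(\epsilon^{p-1}+F(t)\big)\right\}|E_\lambda(t)|\dd t .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We omit the index $\lambda$.

Step 1: \emph{The time derivative.} Define
\[
G(r,l)=\int_{-\infty}^l(b(\xi)-b(r))_+\dd\xi,\qquad
H(t)=\int_{B_1}G(v(t),\ell(t))\dd x .
\]
Then $H$ is continuous and $H(-1)=0$. We claim that, for $-1<t_1\leq0$,
\begin{equation}\label{chain}
H(t_1)\leq\int_{-1}^{t_1}\left\{\tau\mathcal E_t(v,w(t))
+\epsilon a(t)\int_{B_1}(b(\ell(t))-b(v(t)))_+\dd x\right\}\dd t .
\end{equation}
Integrating the inequality
$(b(\xi)-b(r))_+-(b(\xi)-b(\bar r))_+\leq\mathbf 1_{\{\xi>r\}}(b(\bar r)-b(r))$
over $\xi<l$ gives
\[
G(r,l)-G(\bar r,l)\leq(l-r)_+(b(\bar r)-b(r)).
\]
Also $\partial_lG(r,l)=(b(l)-b(r))_+$ and $\partial_t\ell=\epsilon a$. Let
$h>0$ be small. For a.e.\ $t\in(-1+h,t_1)$, these facts and \eqref{weak} with
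$\varphi=w(t)$ give
\begin{align*}
H(t)-H(t-h)&\leq\int_{B_1}w(t)\big(b(v(t-h))-b(v(t))\big)\dd x\\
&\quad+\int_{B_1}\big(G(v(t-h),\ell(t))-G(v(t-h),\ell(t-h))\big)\dd x\\
&=\int_{t-h}^t\left\{\tau\mathcal E_{t'}(v,w(t))
+\epsilon a(t')\int_{B_1}(b(\ell(t'))-b(v(t-h)))_+\dd x\right\}\dd t' .
\end{align*}
Divide by $h$, integrate over $t\in(-1+h,t_1)$ and let $h\downarrow0$. The
left-hand side tends to $H(t_1)$. The second term on the right tends to the
second term of \eqref{chain}, because $b(v)\in C([-1,0];L^1(B_1))$. By
Fubini's theorem, the first term equals
\[
\tau\int_{-1}^{t_1}\mathcal E_{t'}(v,w^h(t'))\dd t',\qquad
w^h(t')=\frac1h\int_{(t',t'+h)\cap(-1+h,t_1)}w(t)\dd t .
\]
These Steklov averages converge to $w$ in $L^p(-1,t_1;W^{s,p}(B_1))$ and,
since $w$ is bounded, in $L^{m/(m-p+1)}(-1,t_1;L^1(B_1))$. For
$\varphi\in W^{s,p}_0(B_{1/2})$ we have
\[
|\mathcal E_t(v,\varphi)|\leq\gamma[v(t)]^{p-1}[\varphi]
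+\gamma\|\varphi\|_{L^1(B_1)}\int_{\R^n\setminus B_1}
\frac{(1+|v(y,t)|)^{p-1}}{|y|^{n+sp}}\dd y .
\]
The last integral belongs to $L^{m/(p-1)}(-1,0)$, so H\"older's inequality
allows us to pass to the limit. This proves \eqref{chain}.

Step 2: \emph{The diffusion term.} We fix $t$ and suppress it. By symmetry,
\[
\mathcal E_t(v,w)=2\iint_{\{w(x)>w(y)\}}J(v(x)-v(y))(w(x)-w(y))K\dd x\dd y,
\]
and $x\in E\subset B_{1/2}$ throughout the domain of integration.

Suppose first that $y\in B_1$, and put
\[
e=w(x)-w(y),\qquad d=(\ell-v)(x)-(\ell-v)(y),\qquad g=\ell(x)-\ell(y).
\]
Then $0<e\leq d$ and $v(x)-v(y)=g-d$. We have
\[
J(g-d)\,e\leq-(d/2)^{p-1}e+4|g|^p .
\]
Indeed, if $d\geq2|g|$, then $g-d\leq-d/2$. Otherwise both $J(g-d)e$ and
$(d/2)^{p-1}e$ are at most $2|g|^p$.

Since $|g|\leq2\epsilon|x-y|$ and $s<1$, the integral of $|g|^pK$ over
$E\times B_1$ is at most $\gamma\epsilon^p|E|$. For $d^{p-1}e$ we use two lower
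bounds. It is always at least $e^p$. Moreover, if $x\in E$ and
$v(y)\geq\frac12$, then $(\ell-v)(y)\leq-\frac14$, so that $w(y)=0$ and
$d^{p-1}e\geq4^{1-p}w(x)$. Such points $y$ fill a set of measure $a|B_1|$, and
$K\geq\gamma^{-1}$ on $B_1\times B_1$.

Suppose next that $y\notin B_1$. Then $K\leq\gamma|y|^{-n-sp}$, and
$v(x)\leq\epsilon$ gives
\[
J(v(x)-v(y))\,w(x)\leq\epsilon\big(\epsilon+\max\{-v(y),0\}\big)^{p-1}.
\]
Collecting these estimates, we find $c_0>0$, depending only on the data, such
that
\begin{equation}\label{diffusion}
\mathcal E_t(v,w)\leq-c_0[w]^p-c_0\,a\int_{B_1}w\dd x
+\gamma\epsilon(\epsilon^{p-1}+F)|E| .
\end{equation}

Step 3: \emph{Absorbing the motion of the cone.} On $E$ we have
$0\leq v<\ell\leq\epsilon$. We claim that there
\begin{equation}\label{absorb}
b(\ell)-b(v)-c_0\tau\frac w\epsilon\leq\gamma D\Big(\frac D\tau\Big)^\kappa .
\end{equation}
If $c_0\tau w/\epsilon\geq D$, the left-hand side is nonpositive. Otherwise
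$w/\epsilon<D/(c_0\tau)$, and \eqref{absorb} follows from the upper bound in
\eqref{b}. Inserting \eqref{diffusion} and \eqref{absorb} into \eqref{chain}
and using $0\leq a\leq1$, we obtain
\[
H(t_1)+c_0\tau\int_{-1}^{t_1}[w]^p\dd t\leq\gamma\epsilon\int_{-1}^0
\left\{D\Big(\frac D\tau\Big)^\kappa+\tau(\epsilon^{p-1}+F)\right\}|E|\dd t .
\]
The lower bound in \eqref{b} gives
\[
G(v,\ell)\geq\gamma^{-1}D\int_0^w\Big(\frac\xi\epsilon\Big)^{1/\kappa}\dd\xi
\geq\gamma^{-1}\epsilon D\Big(\frac w\epsilon\Big)^{1+1/\kappa}.
\]
Dividing by $\epsilon D$, we arrive at \eqref{energy}.
\end{proof}

\section{Reduction of oscillation}

\subsection{A De Giorgi-type lemma}
We keep the notation of Section 3. No smallness of a level set is assumed in
the next lemma; the smallness that starts the iteration comes from $\tau$.

\begin{lemma}\label{degiorgi}
There are $\tau\in(0,1)$ and $\eta_0\in(0,\frac12)$, depending only on the
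data, with the following property. If $(\rho,I)$ is admissible and
\begin{equation}\label{half}
\int_{-1}^{-1/2}a(t)\dd t\geq\frac14,
\end{equation}
then $v\geq\eta_0$ a.e.\ in $B_{1/32}\times(-\frac12,0)$.
\end{lemma}

\begin{proof}
Put $\zeta=\frac12\kappa(p-1)$ and define $\epsilon\in(0,1)$ by
$D=b(\epsilon)=\tau^{1+\zeta}$. Applying \eqref{b} to
$[0,\epsilon]\subset[0,1]$, we get
\begin{equation}\label{eps}
\gamma^{-1}\tau^{(1+\zeta)/\kappa}\leq\epsilon\leq\gamma\tau^\kappa .
\end{equation}
We take $\tau$ so small that this forces $\epsilon\leq\frac14$. By \eqref{eps}
and \eqref{F}, both $\epsilon^{p-1}$ and $\|F\|_{L^{m/(p-1)}}$ are at most
$\gamma\tau^{2\zeta}$. Hence the expression in braces in \eqref{energy} has
$L^{m/(p-1)}(-1,0)$-norm at most $\gamma\tau^{\kappa\zeta}$. On the other
hand,
\[
\frac{\tau\epsilon^{p-1}}D\geq\epsilon^{p-1}\geq\gamma^{-1}\tau^L,\qquad
L=\frac{(p-1)(1+\zeta)}\kappa .
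\]
To make the factor $\tau^L$ harmless, we measure the level sets with a large
exponent in time. Set
\[
N=\max\left\{\frac m{m-p+1},\frac{2L}{\kappa\zeta}\right\},\qquad
Y(\lambda)=\left(\int_{-1}^0|E_\lambda(t)|^N\dd t\right)^{\frac1N}.
\]
By H\"older's inequality, the right-hand side of \eqref{energy} is at most
$\gamma\tau^{\kappa\zeta}Y(\lambda)$.

Let $0<d\leq1$ and $P=p+1/\kappa$. Since
$E_{\lambda+d}(t)=\{w_\lambda(t)/\epsilon>d\}$, Lemmas \ref{cac} and
\ref{sobolev} give
\[
\esssup_{-1<t<0}|E_{\lambda+d}(t)|
+\tau^L\int_{-1}^0|E_{\lambda+d}(t)|^{1-s/n}\dd t
\leq X:=\gamma d^{-P}\tau^{\kappa\zeta}Y(\lambda).
\]
Consequently $Y(\lambda+d)^N\leq X^{N-1+s/n}\,\tau^{-L}X$. With $\nu=s/(nN)$,
and because $L/N\leq\kappa\zeta/2$, this implies
\[
Y(\lambda+d)\leq\gamma\tau^{\kappa\zeta/2}d^{-P(1+\nu)}Y(\lambda)^{1+\nu}.
\]
Now let $\lambda_j=\frac18(1-2^{-j})$, $Y_j=Y(\lambda_j)/|B_1|$ and
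$A=2^{P(1+\nu)}$. Then
\[
Y_0\leq1,\qquad Y_{j+1}\leq\gamma_1\tau^{\kappa\zeta/2}A^jY_j^{1+\nu},
\]
where $\gamma_1$, $A$ and $\nu$ depend only on the data. We fix $\tau$ so
small that also $\gamma_1\tau^{\kappa\zeta/2}\leq A^{-1/\nu}$. By induction,
$Y_j\leq A^{-j/\nu}$ for all $j$. Thus $Y(\frac18)=0$, that is,
$v\geq\ell_{1/8}$ a.e.\ in $Q_1$. On $B_{1/32}\times(-\frac12,0)$, assumption
\eqref{half} gives
\[
\ell_{1/8}\geq\epsilon\left(\tfrac14-\tfrac1{16}-\tfrac18\right)
=\tfrac1{16}\epsilon ,
\]
and the lower bound in \eqref{eps} provides $\eta_0$.
\end{proof}

From here on, $\tau$ is the constant of Lemma \ref{degiorgi}. We show that
admissibility reproduces itself at a smaller scale. Put
\[
\vartheta=sp\left(\frac1{p-1}-\frac1m\right)>0 .
\]

\begin{proposition}\label{step}
There are $\sigma,\eta\in(0,\frac12)$ and $\gamma_2\geq1$, depending only on
the data, with the following property. If $(\rho,I)$ is admissible, then there
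is an interval $I'\subset I$ such that $(\sigma\rho,I')$ is admissible,
$|I'|=(1-\eta)|I|$ and $\theta(I')\geq\gamma_2^{-1}\theta(I)$.
\end{proposition}

\begin{proof}
Exchanging the endpoints of $I$ replaces $v$ by $1-v$. Since
$\max\{v,1-v\}\geq\frac12$, we can order them so that \eqref{half} holds. For
$0<\eta\leq\eta_0$, let $I'$ be the interval with endpoints $\mu+\eta\omega$
and $\mu+\omega$. As $|I'|\geq\frac12|I|$, Lemma \ref{intervals} gives
\[
\gamma_2^{-1}\leq\theta(I')/\theta(I)\leq\gamma_2
\]
with $\gamma_2$ independent of $\eta$. Let $\sigma\leq\frac1{32}$ satisfy
$\gamma_2\sigma^{sp}\leq\frac12$. Then $Q'=Q(\sigma\rho,I')$ is contained in
$Q=Q(\rho,I)$, and Lemma \ref{degiorgi} shows that $u\in I'$ a.e.\ in $Q'$.

It remains to estimate the tail. The function $f=\dist(u,I)$ vanishes on $Q$,
so
\[
\Tail_m(f;Q')\leq\sigma^{\frac{sp}{p-1}}
\left(\frac{\theta(I)}{\theta(I')\sigma^{sp}}\right)^{\frac1m}\Tail_m(f;Q)
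\leq\gamma\sigma^\vartheta\tau|I| .
\]
Since $\dist(u,I')\leq f+\eta|I|$ and $\Tail_m(1;Q')\leq\gamma$, it follows
that
\[
\Tail_m(\dist(u,I');Q')\leq\gamma(\sigma^\vartheta\tau+\eta)|I| .
\]
For $\sigma$ and $\eta$ small in terms of the data, the right-hand side is at
most $\frac12\tau|I|\leq\tau|I'|$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
After a translation we may take $\mathfrak z_0=(0,0)$. Fix $z_0\in Q_{R/4}$.

Step 1: \emph{The first admissible pair.} Let $M=1+\|u\|_\infty$,
$I_0=[-M,M]$, $\theta_0=\theta(I_0)$ and $\rho_0=\delta R$. If
$\delta\leq\frac12$ and $\theta_0\delta^{sp}\leq1-4^{-sp}$, then
$Q(\rho_0,I_0)\Subset Q_R$. The function $\dist(u,I_0)$ vanishes on $Q_R$ and
is bounded by $|u|$ elsewhere. Since $|y-x_0|\geq\frac34|y|$ for $|y|\geq R$,
we get
\[
\Tail_m(\dist(u,I_0);Q(\rho_0,I_0))
\leq\gamma\theta_0^{-1/m}\delta^\vartheta\Tail_m(u;Q_R).
\]
We fix $\delta$ so small that, in addition, the right-hand side is at most
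$\tau|I_0|$. Then $(\rho_0,I_0)$ is admissible, and $\delta$ depends only on
the data, $\|u\|_\infty$ and $\Tail_m(u;Q_R)$.

Step 2: \emph{Proof of \eqref{osc}.} Proposition \ref{step} produces
admissible pairs $(\sigma^j\rho_0,I_j)$, $j\geq0$, with
\[
|I_j|=2M(1-\eta)^j,\qquad\theta(I_j)\geq\gamma_2^{-j}\theta_0 .
\]
Put $\sigma_*=\sigma\gamma_2^{-1/(sp)}$ and $c=\min\{\theta_0,\frac12\}$, and
define $\alpha\in(0,1)$ by $\sigma_*^\alpha=1-\eta$. Given $0<r<\rho_0$,
choose $j$ with $\sigma_*^{j+1}<r/\rho_0\leq\sigma_*^j$. Then
$Q_{r,cr^{sp}}(z_0)\subset Q(\sigma^j\rho_0,I_j)$, and therefore
\[
\essosc_{Q_{r,cr^{sp}}(z_0)}u\leq2M(1-\eta)^j
\leq4M\left(\frac r{\delta R}\right)^\alpha .
\]
This is \eqref{osc} with $\gamma_0=4M\delta^{-\alpha}$.

Step 3: \emph{H\"older continuity.} Every point of $\Omega_T$ lies in
$Q_{R/4}(\mathfrak z_0)$ for some $Q_R(\mathfrak z_0)\Subset\Omega_T$. Any two
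distinct Lebesgue points $(x_1,t_1)$ and $(x_2,t_2)$ of $u$ close to that
point lie in a common cylinder $Q_{r,cr^{sp}}(z_0)$ with
$z_0\in Q_{R/4}(\mathfrak z_0)$ and
\[
r=2|x_1-x_2|+2\big(|t_1-t_2|/c\big)^{1/(sp)}<\delta R .
\]
By \eqref{osc}, $u$ has a locally H\"older continuous representative in
$\Omega_T$. \qed

\begin{thebibliography}{99}

\bibitem{A} K.~Adimurthi, \emph{Local H\"older regularity for bounded, signed
solutions to nonlocal Trudinger equations}, preprint, 2025.

\bibitem{AM} K.~Adimurthi and M.~Modasiya, \emph{H\"older regularity of doubly
nonlinear nonlocal quasilinear parabolic equations in some mixed
singular-degenerate regime}, arXiv:2512.19421.

\bibitem{APT} K.~Adimurthi, H.~Prasad and V.~Tewary, \emph{Local H\"older
regularity for nonlocal parabolic $p$-Laplace equations}, arXiv:2205.09695.

\bibitem{AL} H.~W.~Alt and S.~Luckhaus, \emph{Quasilinear elliptic-parabolic
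differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem{BDL} V.~B\"ogelein, F.~Duzaar and N.~Liao, \emph{On the H\"older
regularity of signed solutions to a doubly nonlinear equation}, J. Funct.
Anal. 281 (2021), 109173.

\bibitem{BDLS} V.~B\"ogelein, F.~Duzaar, N.~Liao and L.~Sch\"atzler, \emph{On
the H\"older regularity of signed solutions to a doubly nonlinear equation.
Part II}, Rev. Mat. Iberoam. 39 (2023), 1005--1037.

\bibitem{BK} S.-S.~Byun and K.~Kim, \emph{A H\"older estimate with an optimal
tail for nonlocal parabolic $p$-Laplace equations}, Ann. Mat. Pura Appl. 203
(2024), 109--147.

\bibitem{CCV} L.~Caffarelli, C.~H.~Chan and A.~Vasseur, \emph{Regularity
theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24
(2011), 849--869.

\bibitem{CDS} F.~M.~Cassanello, F.~De Filippis and C.~Stanko, \emph{No time
gap in Harnack inequalities for nonlocal doubly nonlinear parabolic
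equations}, arXiv:2611.39914.

\bibitem{Co} M.~Cozzi, \emph{Regularity results and Harnack inequalities for
minimizers and solutions of nonlocal problems: a unified approach via
fractional De Giorgi classes}, J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem{Di} E.~DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer,
New York, 1993.

\bibitem{CKP} A.~Di Castro, T.~Kuusi and G.~Palatucci, \emph{Local behavior of
fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33
(2016), 1279--1299.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's
guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012),
521--573.

\bibitem{KW} M.~Kassmann and M.~Weidner, \emph{The parabolic Harnack
inequality for nonlocal equations}, arXiv:2303.05975.

\bibitem{KLP} K.~Kim, H.-S.~Lee and H.~Prasad, \emph{Local H\"older regularity
for nonlocal porous media and fast diffusion equations with general kernel},
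arXiv:2504.15735.

\bibitem{KMS} T.~Kuusi, G.~Mingione and Y.~Sire, \emph{Nonlocal equations with
measure data}, Comm. Math. Phys. 337 (2015), 1317--1368.

\bibitem{Li} Q.~Li, \emph{H\"older regularity of weak solutions to nonlocal
doubly degenerate parabolic equations}, arXiv:2509.05914.

\bibitem{Liao1} N.~Liao, \emph{H\"older regularity for parabolic fractional
$p$-Laplacian}, Calc. Var. Partial Differential Equations 63 (2024), Paper
No.~22.

\bibitem{Liao2} N.~Liao, \emph{On the modulus of continuity of solutions to
nonlocal parabolic equations}, arXiv:2401.01816.

\bibitem{LS} N.~Liao and L.~Sch\"atzler, \emph{On the H\"older regularity of
signed solutions to a doubly nonlinear equation. Part III}, arXiv:2108.03878.

\bibitem{Pr} H.~Prasad, \emph{Harnack inequality for parabolic fractional
$p$-Laplace equations}, arXiv:2609.15694.

\bibitem{SSY2} M.~Savchenko, I.~Skrypnik and Y.~Yevgenieva, \emph{Harnack-type
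inequalities for nonlocal doubly nonlinear parabolic equations},
arXiv:2610.23261.

\bibitem{SSY} M.~Savchenko, I.~Skrypnik and Y.~Yevgenieva, \emph{On the
continuity of solutions to nonlocal doubly nonlinear parabolic equations with
mixed regimes}, arXiv:2612.07582.

\bibitem{Si} L.~Silvestre, \emph{On the differentiability of the solution to
the Hamilton--Jacobi equation with critical fractional diffusion}, Adv. Math.
226 (2011), 2020--2039; arXiv:0911.5147.

\bibitem{Sk} I.~I.~Skrypnik, \emph{On the H\"older continuity of signed
solutions to doubly nonlinear parabolic equations in the mixed
degenerate/singular cases}, arXiv:2602.14800.

\end{thebibliography}
\end{document}
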